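\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}_0(\Omega)}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}
\title{Uniqueness and existence for quasi-variational inequalities with a gradient constraint: an entropy formulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
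\maketitle

\begin{abstract}
We prove an $L_1$-contraction principle, and hence uniqueness, for evolutionary quasi-variational inequalities in which the bound on the gradient depends on the solution. No smallness is assumed. It is enough that this dependence has an Osgood modulus of continuity, and this condition is optimal. The proof rests on an entropy inequality in which the measure-valued multiplier is paired with the constraint rather than with the gradient of the solution. As an application, we show that Prigozhin's sandpile model, whose constraint is discontinuous, has a solution for every $C^1$ support and may have none for a Lipschitz support.
\end{abstract}

\section{Introduction}

This paper concerns evolution problems in which the slope of the unknown may not exceed a threshold that depends on the unknown itself. Given a bounded open set $\Omega\subset\R^d$, we look for a function $u(t,x)$ which vanishes on $\partial\Omega$, satisfies
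\begin{equation}\label{eq:constraint}
|\nabla u|\le G(t,x,u),
\end{equation}
and solves $\partial_tu-\Div a(t,x,u,\nabla u)=f$ where this inequality is strict. Here $G$ is positive, $a$ is monotone in its last argument and may vanish, and $f$ is a measure. In precise terms, $u$ solves the \emph{quasi-variational inequality}
\begin{equation}\label{eq:QVI}
u\in K(t,u),\qquad
\langle\partial_tu-f,u-v\rangle+\int_\Omega a(t,x,u,\nabla u)\cdot\nabla(u-v)\,\dd x\le0\quad\forall v\in K(t,u),
\end{equation}
where $K(t,w)$ consists of the Lipschitz functions $v$ with zero boundary values and $|\nabla v|\le G(t,\cdot,w)$. Such problems describe type-II superconductors whose critical current depends on the magnetic field \cite{Pr96b,RS00,BP10}, sandpiles growing on a rigid support \cite{Pr96a,BP13}, and the formation of lakes and rivers \cite{BP14}.

If $G$ does not depend on $u$, then \eqref{eq:QVI} is a variational inequality, and monotonicity methods give its well-posedness; see \cite{Pr96a,AEW} and the survey \cite{RS19}. For continuous thresholds that do depend on $u$, solutions were constructed by Rodrigues and Santos \cite{RS00,RS12} and by Barrett and Prigozhin \cite{BP10,BP13}. These constructions rely on compactness, and the uniqueness results of \cite{RS12} concern the variational case. Hinterm\"uller and Rautenberg \cite{HR17} and Miranda, Rodrigues and Santos \cite{MRS} obtained uniqueness by contraction arguments, for nonlocal thresholds of a special form and under smallness conditions. To our knowledge, uniqueness under the pointwise constraint \eqref{eq:constraint} has remained open, even for smooth $G$.

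For sandpiles, existence is also a problem. Sand rests at slopes up to a constant $k$, whereas the bare support may be steeper. The threshold therefore jumps when $u$ leaves the support. Barrett and Prigozhin \cite{BP13} describe the solvability of this model as a long-standing open problem, and prove it after replacing the jump by a ramp of width $\varepsilon$. We know of no passage to the limit $\varepsilon\downarrow0$.

The obstruction to uniqueness is that one solution is not a test function for the inequality satisfied by another. One may try to avoid test functions by introducing a multiplier, that is, a flux $q$ with
\begin{equation}\label{eq:compl}
\partial_tu-\Div a+\Div q=f,\qquad q\cdot\nabla u=-G(t,x,u)\,|q| .
\end{equation}
However, $q$ is only a Radon measure, and $\nabla u$ is defined only almost everywhere. The product in the complementarity condition thus has no direct meaning.

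Du and Liu \cite{DL} met a mismatch of the same kind in the obstacle problem $u\ge\psi$ for stochastic nonlinear diffusion equations, where the reflection measure $\nu$ cannot be paired with $u$. Their idea was to drop the Skorohod condition and to write $\eta'(\psi)\nu$ for $\eta'(u)\nu$ in the entropy inequality. The measure then meets only the constraint, and an $L_1$-estimate becomes possible. This substitution has since been used for other equations with a given obstacle \cite{LZ,Liu}. Our formulation has a similar feature, for a constraint on the gradient which is itself unknown. In the equation for $\eta(u)$, with $\eta$ convex, we write $\eta''(u)G|q|$ for the undefined term $-\eta''(u)\,q\cdot\nabla u$. This leads formally to
\begin{equation}\label{eq:formal}
\partial_t\eta(u)+\Div\big[\eta'(u)(q-a)\big]+\eta''(u)\,a\cdot\nabla u+\eta''(u)\,G(t,x,u)\,|q|\le\eta'(u)f ,
\end{equation}
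where $q$ is paired with continuous functions only. The new notion does not shrink the class of solutions: every weak solution of \eqref{eq:QVI} is an entropy solution (Proposition~\ref{prop:equiv}).

Our main result, Theorem~\ref{thm:unique}, is that weak solutions of \eqref{eq:QVI} obey the $L_1$-contraction and comparison principles whenever $G$ and $a$ have an Osgood modulus of continuity in $u$. The data may be large, the source may be a measure, and $\Omega$ is an arbitrary bounded open set. For $a=0$ and $G$ independent of time, Theorem~\ref{thm:exist} adds existence. Theorem~\ref{thm:sand} then shows that the regularized sandpiles of \cite{BP13} are unique and that, for every $C^1$ support, they converge along a subsequence to a solution of the original model.

Three examples mark the limits of these results. Uniqueness fails for every concave modulus that violates the Osgood condition. The sandpile model may have no solution on a Lipschitz support. With a point source, it may have several solutions on a $C^{1,1}$ support. We do not decide whether the sandpile is unique for bounded sources.

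The uniqueness proof makes rigorous the following consequence of \eqref{eq:constraint} and \eqref{eq:compl} for two solutions:
\[
-(q_1-q_2)\cdot\nabla(u_1-u_2)\ \ge\ \big(G(t,x,u_1)-G(t,x,u_2)\big)\big(|q_1|-|q_2|\big).
\]
The right-hand side has no sign, but it is a finite measure times a factor which is small where $u_1$ is close to $u_2$. It can therefore be removed by the choice of entropies that goes back to Yamada and Watanabe \cite{YW}; see also Carrillo and Chipot \cite{CC}. Two other ingredients have precedents. Measure-valued fluxes and the functional $\int G\,\dd|q|$ occur in the mixed formulations of \cite{BP10,BP13}. The convergence of mollified gradients in Lemma~\ref{lem:subst} is close in spirit to the tangential calculus of \cite{BBS,BB}. The limit $\varepsilon\downarrow0$ for sandpiles needs a separate, geometric observation: on a steep support, a layer of sand thickens in the downhill direction. Test functions become admissible once they are displaced in that direction.

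Section~\ref{sec:main} contains the definitions and the general theorems. Section~\ref{sec:stab} proves the equivalence of weak and entropy solutions and the $L_1$-estimate. Section~\ref{sec:exist} constructs solutions by time discretization. Section~\ref{sec:sand} treats the sandpile, and Section~\ref{sec:examples} gives the examples. Two elementary lemmas are collected in the appendix.

\section{Entropy formulation and main results}\label{sec:main}

Fix a bounded open set $\Omega\subset\R^d$ and $T>0$, and put $Q_t:=[0,t]\times\Omega$. Let $C_0(\Omega)$ be the space of continuous functions on $\R^d$ that vanish outside $\Omega$, and $\Lip$ the subspace of Lipschitz functions. Functions in $C_c^1(Q_T)$ vanish near $\partial\Omega$, but need not vanish at $t=0$ or $t=T$. For a measure $\mu$ on $\Omega$ we write $\langle\mu,\varphi\rangle=\int\varphi\,\dd\mu$, and $\|\mu\|$ is its total variation. We denote by $\M$ the space of measures $\mu=\mu(t)\,\dd t$ on $Q_T$, where $t\mapsto\mu(t)$ is weakly-$*$ measurable and $\int_0^T\|\mu(t)\|\,\dd t<\infty$. It contains $L_1(Q_T)$ as well as point sources. Throughout, $f\in\M$.

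For $w\in C_0(\Omega)$ set
\[
K(t,w):=\{v\in\Lip:\ |\nabla v(x)|\le G(t,x,w(x))\text{ for a.e. }x\in\Omega\}.
\]
We call $u\in C([0,T];C_0(\Omega))$ \emph{admissible} if $u(t)\in K(t,u(t))$ for every $t$. We then abbreviate $G[u]:=G(t,x,u)$ and $a[u]:=a(t,x,u,\nabla u)$.

\begin{defn}\label{def:weak}
Let $u$ be admissible with $u(0)=u_0$. It is a \emph{strong solution} if $\partial_tu\in\M$ and, for almost every $t$, \eqref{eq:QVI} holds for all $v\in K(t,u(t))$. It is a \emph{weak solution} if
\begin{equation}\label{eq:weak}
\begin{aligned}
&\tfrac12\|u(T)-v(T)\|_{L_2}^2-\tfrac12\|u_0-v(0)\|_{L_2}^2\\
&\qquad+\int_{Q_T}\big[(u-v)\partial_tv+a[u]\cdot\nabla(u-v)\big]\dd x\dd t\le\int_{Q_T}(u-v)\,\dd f
\end{aligned}
\end{equation}
for all $v\in C_c^1(Q_T)$ with $|\nabla v|\le G[u]$.
\end{defn}

Strong solutions are weak solutions, by Lemma~\ref{lem:time}(i) applied to $u-v$. We prove existence in the former class and uniqueness in the latter.

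\begin{defn}\label{def:entropy}
An \emph{entropy solution} is a pair $(u,q)$ such that
\begin{itemize}
\item[(i)] $u$ is admissible, $u(0)=u_0$, and $q$ is a finite $\R^d$-valued Radon measure on $Q_T$;
\item[(ii)] $\mathsf L(v)=\int_{Q_T}\nabla v\cdot\dd q$ for all $v\in C_c^1(Q_T)$, where
\[
\mathsf L(v):=\int_\Omega\big[u(T)v(T)-u_0v(0)\big]\dd x+\int_{Q_T}\big[a[u]\cdot\nabla v-u\,\partial_tv\big]\dd x\dd t-\int_{Q_T}v\,\dd f;
\]
\item[(iii)] for every convex $\eta\in C^2(\R)$ with $\eta'(0)=0$,
\begin{equation}\label{eq:entropy}
\mathsf E(\eta)+\int_{Q_T}\eta''(u)\,G[u]\,\dd|q|\le0,
\end{equation}
where
\[
\mathsf E(\eta):=\int_\Omega\big[\eta(u(T))-\eta(u_0)\big]\dd x+\int_{Q_T}\eta''(u)\,a[u]\cdot\nabla u\,\dd x\dd t-\int_{Q_T}\eta'(u)\,\dd f .
\]
\end{itemize}
\end{defn}

Inequality \eqref{eq:entropy} is \eqref{eq:formal} integrated over $Q_T$. We work under the following conditions, with fixed constants $0<\lambda\le\Lambda$. By a \emph{modulus} we mean a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$.

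\begin{assumption}\label{as:1}
$G$ is continuous on $Q_T\times\R$ and $\lambda\le G\le\Lambda$. The map $a:Q_T\times\R\times\R^d\to\R^d$ is a Carath\'eodory function, is bounded on bounded sets, and satisfies
\[
\big(a(t,x,r,\xi)-a(t,x,r,\xi')\big)\cdot(\xi-\xi')\ge0 .
\]
\end{assumption}

\begin{assumption}\label{as:2}
There is a modulus $\omega$ with $\int_0^1\dd r/\omega(r)=\infty$ such that
\[
|G(t,x,r)-G(t,x,s)|+|a(t,x,r,\xi)-a(t,x,s,\xi)|\le\omega(|r-s|)
\]
for all $(t,x)\in Q_T$, $|r|,|s|\le\Lambda\diam\Omega$ and $|\xi|\le\Lambda$.
\end{assumption}

An admissible function is $\Lambda$-Lipschitz in $x$, and hence bounded by $\Lambda\diam\Omega$. A typical flux is $a=\kappa|\xi|^{p-2}\xi+\Phi(t,x,r)$, with $\kappa\ge0$, $p>1$ and $\Phi$ Lipschitz in $r$.

\begin{thm}[existence]\label{thm:exist}
Let Assumptions \ref{as:1} and \ref{as:2} hold, with $a=0$ and $G$ independent of $t$. For every $u_0\in K(u_0)$ and $f\in\M$ there is a strong solution $u$, and
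\begin{equation}\label{eq:timeest}
\|(u(t)-u(s))^\pm\|_{L_1}\le\int_s^t\|f^\pm(r)\|\,\dd r,\qquad0\le s\le t\le T .
\end{equation}
In particular, $u$ is nondecreasing in time if $f\ge0$.
\end{thm}

\begin{thm}[$L_1$-contraction and uniqueness]\label{thm:unique}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and let $u_1,u_2$ be weak solutions with sources $f_1,f_2\in\M$. Then, for every $t\in[0,T]$,
\begin{equation}\label{eq:kato}
\|(u_1(t)-u_2(t))^+\|_{L_1}\le\|(u_1(0)-u_2(0))^+\|_{L_1}+(f_1-f_2)\big(Q_t\cap\{u_1>u_2\}\big).
\end{equation}
Consequently, ordered data give ordered solutions,
\[
\|u_1(t)-u_2(t)\|_{L_1}\le\|u_1(0)-u_2(0)\|_{L_1}+\int_0^t\|f_1(s)-f_2(s)\|\,\dd s,
\]
and there is at most one weak solution with given data.
\end{thm}

Theorem~\ref{thm:exist} is proved in Section~\ref{sec:exist}. Theorem~\ref{thm:unique} follows at once from the two propositions of the next section.

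\begin{proof}[Proof of Theorem~\ref{thm:unique}]
By Proposition~\ref{prop:equiv}, there are measures $q_i$ such that $(u_i,q_i)$ are entropy solutions. Proposition~\ref{prop:stab} then gives \eqref{eq:kato}, and with it the comparison principle. Adding the inequality with the indices exchanged gives the $L_1$-estimate.
\end{proof}

\begin{rem}
The source may contain a reaction term $g(t,x,u)$, where $g$ is a Carath\'eodory function, bounded on bounded sets, such that $g(t,x,r)-g(t,x,s)\le C(r-s)$ for $r>s$. One applies \eqref{eq:kato} with $f_i+g(t,x,u_i)$ in place of $f_i$ and uses Gr\"onwall's inequality. Also, the notion of solution involves $G$ only along the graph of $u$. For uniqueness it is therefore enough that the assumptions hold for $r$ in each bounded interval, with constants and modulus depending on the interval. This covers Kim's law $G=c_1/(1+c_2|r|)$.
\end{rem}

\begin{rem}
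If $a=0$ and $G$ depends on $r$ alone, the unknown $\int_0^u\dd r/G(r)$ obeys a fixed gradient constraint. No such change of unknown is available for general $G(t,x,r)$. We make no claim about nonlocal thresholds, or about uniqueness of the flux $q$.
\end{rem}

\section{$L_1$-stability}\label{sec:stab}

Assumption~\ref{as:1} is in force in this section. Let $\rho_\delta$ be an even nonnegative mollifier on $\R^d$, supported in the ball of radius $\delta$. We put $z_\delta:=\rho_\delta*z$ and $z^\delta:=\rho_\delta*z_\delta$, with convolution in $x$ only. If $u$ is admissible, then $G[u]$ is continuous, and so
\begin{equation}\label{eq:gradbound}
|\nabla u^\delta|\le\Lambda,\qquad\limsup_{\delta\downarrow0}|\nabla u^\delta|\le G[u]\quad\text{at \emph{every} point of }Q_T .
\end{equation}
We begin with a chain rule. Its proof doubles the space variable, so that the entropy and the measure are evaluated at different points.

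\begin{lem}\label{lem:chain}
Let $z\in C([0,T];C_0(\Omega))$ be Lipschitz in $x$, uniformly in $t$. Let $p$ be a finite $\R^d$-valued Radon measure on $Q_T$ and $\mu\in\M$, and suppose that
\begin{equation}\label{eq:lin}
\int_\Omega\big[z(T)v(T)-z(0)v(0)\big]\dd x-\int_{Q_T}z\,\partial_tv\,\dd x\dd t=\int_{Q_T}\nabla v\cdot\dd p+\int_{Q_T}v\,\dd\mu
\end{equation}
for all $v\in C_c^1(Q_T)$. If $\eta\in C^2(\R)$ vanishes near $0$, then for every $t\in[0,T]$,
\begin{equation}\label{eq:chain}
\int_\Omega\big[\eta(z(t))-\eta(z(0))\big]\dd x=\int_{Q_t}\eta'(z)\,\dd\mu+\lim_{\delta\downarrow0}\int_{Q_t}\eta''(z)\,\nabla z^\delta\cdot\dd p .
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $\dist(x,\R^d\setminus\Omega)>\delta$. Take $v(s,y)=\alpha(s)\rho_\delta(x-y)$ in \eqref{eq:lin}, with $\alpha\in C^1([0,T])$ arbitrary. We find that the continuous function $s\mapsto z_\delta(s,x)$ has bounded variation. Its Stieltjes measure on $[0,T]$ is the time marginal of $\nabla_y[\rho_\delta(x-y)]\cdot p+\rho_\delta(x-y)\mu$. The chain rule for continuous functions of bounded variation gives
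\[
\eta(z_\delta(t,x))-\eta(z_\delta(0,x))=\int_{Q_t}\eta'(z_\delta(s,x))\Big\{\nabla_y[\rho_\delta(x-y)]\cdot\dd p(s,y)+\rho_\delta(x-y)\,\dd\mu(s,y)\Big\}.
\]
For the remaining $x$ we have $|z_\delta(\cdot,x)|\le C\delta$, so both sides vanish when $\delta$ is small. Integration over $x\in\R^d$ yields
\[
\int_{\R^d}\big[\eta(z_\delta(t))-\eta(z_\delta(0))\big]\dd x=\int_{Q_t}\rho_\delta*\big(\eta''(z_\delta)\nabla z_\delta\big)\cdot\dd p+\int_{Q_t}\rho_\delta*\eta'(z_\delta)\,\dd\mu .
\]
The function $\nabla z_\delta$ is bounded, and $|z_\delta(s,x)-z(s,y)|\le C\delta$ for $|x-y|\le\delta$. Hence
\[
\rho_\delta*\big(\eta''(z_\delta)\nabla z_\delta\big)-\eta''(z)\nabla z^\delta\to0,\qquad\rho_\delta*\eta'(z_\delta)\to\eta'(z),
\]
uniformly on $Q_T$. This proves \eqref{eq:chain}, including the existence of the limit.
\end{proof}

The next lemma recovers the complementarity condition from a single entropy inequality. It justifies the replacement of $q\cdot\nabla u$ by $-G[u]|q|$ against any bounded weight.

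\begin{lem}\label{lem:subst}
Let $(u,q)$ satisfy (i) and (ii) of Definition~\ref{def:entropy}, and \eqref{eq:entropy} for $\eta(r)=r^2/2$. Write $q=e\,|q|$ with $|e|=1$. Then $|q|(\{u=0\})=0$ and
\begin{equation}\label{eq:subst}
\lim_{\delta\downarrow0}\int_{Q_T}\big|\,e\cdot\nabla u^\delta+G[u]\,\big|\,\dd|q|=0 .
\end{equation}
\end{lem}

\begin{proof}
We apply Lemma~\ref{lem:chain} to $z=u$, $p=q-a[u]\,\dd x\dd t$ and $\mu=f$. Since $\nabla u^\delta\to\nabla u$ boundedly and almost everywhere, it gives
\begin{equation}\label{eq:Eeta}
\lim_{\delta\downarrow0}\int_{Q_T}\eta''(u)\,e\cdot\nabla u^\delta\,\dd|q|=\mathsf E(\eta)
\end{equation}
whenever $\eta\in C^2(\R)$ vanishes near $0$.

For $\tau>0$ choose a continuous function $\chi_\tau:\R\to[0,1]$ which is $0$ near the origin and $1$ outside $[-\tau,\tau]$. Define $\eta_\tau$ by $\eta_\tau''=\chi_\tau$ and $\eta_\tau(0)=\eta_\tau'(0)=0$, and put $E:=\mathsf E(r^2/2)$. As $\nabla u=0$ almost everywhere on $\{u=0\}$, we have $\mathsf E(\eta_\tau)\to E$ when $\tau\downarrow0$.

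Let $D_\delta:=e\cdot\nabla u^\delta+G[u]$. By \eqref{eq:gradbound}, $|D_\delta|\le2\Lambda$ and the negative part of $D_\delta$ tends to zero pointwise, hence in $L_1(|q|)$. We now use \eqref{eq:Eeta}, and then the assumed inequality $\int G[u]\,\dd|q|\le-E$:
\begin{align*}
\lim_{\delta\downarrow0}\int_{Q_T}\chi_\tau(u)\,|D_\delta|\,\dd|q|
&=\mathsf E(\eta_\tau)+\int_{Q_T}\chi_\tau(u)\,G[u]\,\dd|q|\\
&\le\mathsf E(\eta_\tau)-E-\lambda\int_{Q_T}(1-\chi_\tau(u))\,\dd|q| .
\end{align*}
It follows that
\[
\lambda\,|q|(\{u=0\})\le\mathsf E(\eta_\tau)-E,\qquad
\limsup_{\delta\downarrow0}\int_{Q_T}|D_\delta|\,\dd|q|\le\frac{2\Lambda}{\lambda}\big(\mathsf E(\eta_\tau)-E\big).
\]
Letting $\tau\downarrow0$ completes the proof.
\end{proof}

\begin{prop}\label{prop:equiv}
A function $u$ is a weak solution if and only if $(u,q)$ is an entropy solution for some $q$. In that case \eqref{eq:entropy} holds with equality.
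\end{prop}

\begin{proof}
Put $E:=\mathsf E(r^2/2)$. Expanding the squares shows that \eqref{eq:weak} is the same as
\begin{equation}\label{eq:LE}
\mathsf L(v)\ge E\qquad\text{for all }v\in C_c^1(Q_T)\text{ with }|\nabla v|\le G[u].
\end{equation}
If $(u,q)$ is an entropy solution, then for such $v$ we have $\mathsf L(v)\ge-\int G[u]\,\dd|q|\ge E$. So $u$ is a weak solution.

Conversely, assume \eqref{eq:LE}. Since $\mathsf L$ is linear, $E\le0$ and
\[
|\mathsf L(v)|\le-E\,\sup_{Q_T}\frac{|\nabla v|}{G[u]},\qquad v\in C_c^1(Q_T).
\]
The fields $\nabla v/G[u]$ form a linear subspace of $C_c(Q_T;\R^d)$. By the Hahn--Banach and Riesz theorems, there is an $\R^d$-valued Radon measure $\nu$ with
\[
|\nu|(Q_T)\le-E,\qquad\mathsf L(v)=\int_{Q_T}\frac{\nabla v}{G[u]}\cdot\dd\nu .
\]
Then $q:=\nu/G[u]$ satisfies the hypotheses of Lemma~\ref{lem:subst}.

By \eqref{eq:subst} and \eqref{eq:Eeta}, equality holds in \eqref{eq:entropy} if $\eta$ vanishes near $0$. For a general $\eta$ with $\eta'(0)=0$, we may assume $\eta(0)=0$, replace $\eta''$ by $\chi_\tau\eta''$, and let $\tau\downarrow0$. The equality passes to the limit, because $\nabla u=0$ almost everywhere on $\{u=0\}$ and this set is $|q|$-null. This paragraph applies to any entropy solution, which proves the last assertion.
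\end{proof}

\begin{prop}\label{prop:stab}
Let Assumption~\ref{as:2} hold as well. If $(u_1,q_1)$ and $(u_2,q_2)$ are entropy solutions with sources $f_1$ and $f_2$, then \eqref{eq:kato} holds.
\end{prop}

\begin{proof}
Let $z:=u_1-u_2$ and $q_i=e_i|q_i|$. Let $\eta\in C^2(\R)$ be convex and vanish near $0$. We apply Lemma~\ref{lem:chain} with $p=q_1-q_2-(a[u_1]-a[u_2])\,\dd x\dd t$ and $\mu=f_1-f_2$, and obtain
\[
\int_\Omega\big[\eta(z(t))-\eta(z(0))\big]\dd x-\int_{Q_t}\eta'(z)\,\dd(f_1-f_2)=N_1+N_2,
\]
where
\begin{align*}
N_1&:=\lim_{\delta\downarrow0}\Big[\int_{Q_t}\eta''(z)\,e_1\cdot\nabla z^\delta\,\dd|q_1|-\int_{Q_t}\eta''(z)\,e_2\cdot\nabla z^\delta\,\dd|q_2|\Big],\\
N_2&:=-\int_{Q_t}\eta''(z)\,\big(a[u_1]-a[u_2]\big)\cdot\nabla z\,\dd x\dd s .
\end{align*}
In $N_1$, each flux is paired both with its own solution and with the other one. Lemma~\ref{lem:subst} identifies the first pairing, and \eqref{eq:gradbound} bounds the second. More precisely,
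\[
e_1\cdot\nabla z^\delta\le e_1\cdot\nabla u_1^\delta+|\nabla u_2^\delta|\le G[u_2]-G[u_1]+R_\delta,
\]
where $R_\delta:=|e_1\cdot\nabla u_1^\delta+G[u_1]|+(|\nabla u_2^\delta|-G[u_2])^+$ tends to zero in $L_1(|q_1|)$. The term $-e_2\cdot\nabla z^\delta$ is treated in the same way. Therefore
\[
N_1\le\int_{Q_t}\eta''(z)\big(G[u_2]-G[u_1]\big)\,\dd(|q_1|-|q_2|)\le\int_{Q_t}\eta''(z)\,\omega(|z|)\,\dd(|q_1|+|q_2|).
\]
For $N_2$, we add and subtract $a(s,x,u_1,\nabla u_2)$ and use monotonicity. This gives
\[
N_2\le2\Lambda\int_{Q_t}\eta''(z)\,\omega(|z|)\,\dd x\dd s .
\]

Since $\int_0^{1/n}\dd r/\omega(r)=\infty$, there is $\theta_n\in C_c((0,1/n))$ with $0\le\theta_n\le1/(n\omega)$ and $\int\theta_n=1$. Choose $\eta=\eta_n$ with $\eta_n''=\theta_n$ and $\eta_n(0)=\eta_n'(0)=0$. Then
\[
N_1+N_2\le\frac1n\Big(|q_1|(Q_T)+|q_2|(Q_T)+2\Lambda T|\Omega|\Big).
\]
As $n\to\infty$, we have $\eta_n(r)\to r^+$ uniformly, and $\eta_n'\to\mathbf 1_{(0,\infty)}$ pointwise and boundedly. We arrive at \eqref{eq:kato}.
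\end{proof}

\section{Time discretization and existence}\label{sec:exist}

In this section $a=0$ and $G$ does not depend on $t$, so we write $K(w)$ for $K(t,w)$. Let $B$ be the set of $\Lambda$-Lipschitz functions in $C_0(\Omega)$. It is convex and compact, so on $B$ the $L_1$-distance and the uniform distance are uniformly equivalent. Each $K(w)$ is a closed convex subset of $B$ which contains $0$. By Assumptions \ref{as:1} and \ref{as:2},
\begin{equation}\label{eq:scale}
\big(1+\lambda^{-1}\omega(\|w-w'\|_{L_\infty})\big)^{-1}K(w)\subset K(w'),\qquad w,w'\in B .
\end{equation}
We first solve one step of the implicit scheme. The estimate for this step comes from Theorem~\ref{thm:unique}.

\begin{lem}\label{lem:step}
Let $\bar u\in K(\bar u)$, and let $\mu$ be a finite signed Radon measure on $\Omega$. There is $u\in K(u)$ such that
\begin{equation}\label{eq:step}
\langle u-\bar u-\mu,\,u-v\rangle\le0\qquad\forall v\in K(u),
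\end{equation}
and $\|(u-\bar u)^\pm\|_{L_1}\le\|\mu^\pm\|$.
\end{lem}

\begin{proof}
For $w\in B$, let $S(w)$ be the unique minimizer over $K(w)$ of the continuous and strictly convex functional
\[
J(v):=\tfrac12\|v-\bar u\|_{L_2}^2-\langle\mu,v\rangle .
\]
If $w_n\to w$, then \eqref{eq:scale} shows that each limit point of $S(w_n)$ belongs to $K(w)$ and minimizes $J$ there. Thus $S:B\to B$ is continuous. Schauder's theorem provides a fixed point $u$, and \eqref{eq:step} is its optimality condition.

Now regard $u$ and $\bar u$ as functions of $(t,x)$ which are constant in time. By \eqref{eq:step}, $u$ is a strong solution with source $\bar u+\mu-u$. Trivially, $\bar u$ is a strong solution with source $0$. Applying \eqref{eq:kato} in both orders, we get
\[
(\bar u+\mu-u)(\{u>\bar u\})\ge0,\qquad(\bar u+\mu-u)(\{u<\bar u\})\le0 .
\]
These inequalities imply the two bounds.
\end{proof}

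\begin{proof}[Proof of Theorem~\ref{thm:exist}]
For $N\in\mathbb N$ put $t_j:=jT/N$, $f^j:=\int_{t_{j-1}}^{t_j}f(s)\,\dd s$ and $u^0:=u_0$. Let $u^j$ be given by Lemma~\ref{lem:step} with $\bar u=u^{j-1}$ and $\mu=f^j$. Define $U_N(0):=u_0$ and $U_N(t):=u^j$ for $t\in(t_{j-1},t_j]$. Then $U_N$ takes values in $B$, and
\[
\|(U_N(t)-U_N(s))^\pm\|_{L_1}\le\int_s^{(t+T/N)\wedge T}\|f^\pm(r)\|\,\dd r,\qquad s\le t .
\]
By the Arzel\`a--Ascoli argument, a subsequence converges uniformly on $Q_T$ to some $u\in C([0,T];B)$ with $u(0)=u_0$. The limit satisfies \eqref{eq:timeest}, and it is admissible by \eqref{eq:scale}. By \eqref{eq:timeest}, $u$ is an absolutely continuous curve in the dual of the separable space $C_0(\Omega)$. Hence $\partial_tu\in\M$.

Fix $t\in(0,T]$, $\varphi\in K(u(t))$ and $\kappa\in(0,1)$, and put $\psi:=\kappa\varphi$. By \eqref{eq:scale}, we have $\psi\in K(u^j)$ whenever $t_j$ is close to $t$ and $N$ is large in the subsequence. For those $j$, \eqref{eq:step} gives
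\[
\tfrac12\|u^j-\psi\|_{L_2}^2-\tfrac12\|u^{j-1}-\psi\|_{L_2}^2\le\langle u^j-u^{j-1},u^j-\psi\rangle\le\langle f^j,u^j-\psi\rangle .
\]
We sum over $j$ and let $N\to\infty$. For all small $h>0$ this yields
\begin{equation}\label{eq:integral}
\tfrac12\|u(t)-\psi\|_{L_2}^2-\tfrac12\|u(t-h)-\psi\|_{L_2}^2\le\int_{t-h}^t\langle f(s),u(s)-\psi\rangle\,\dd s .
\end{equation}
Since $\kappa$ can be arbitrarily close to $1$, Lemma~\ref{lem:time}(ii) shows that $u$ is a strong solution.
\end{proof}

\section{The growing sandpile}\label{sec:sand}

Let $b\in\Lip$ be the height of a rigid support, $k>0$ the maximal slope of sand at rest, and $f\ge0$ the rate at which sand is poured. In Prigozhin's model \cite{Pr96a,BP13}, the surface of the pile solves \eqref{eq:QVI} with $a=0$, initial value $b$, and the discontinuous threshold
\begin{equation}\label{eq:M}
M(x,r):=\begin{cases}k,&r>b(x),\\ M_0(x),&r\le b(x),\end{cases}
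\qquad M_0(x):=\max\{k,|\nabla b(x)|\}.
\end{equation}
The sets $K(w)$, admissibility and strong solutions make sense for this threshold without change.

\begin{defn}
A \emph{sandpile} is a strong solution $w$ for $G=M$, $a=0$ and $w(0)=b$ which satisfies $w\ge b$.
\end{defn}

The regularization of \cite{BP13} replaces $M$ by
\[
G_\varepsilon(x,r):=M_0(x)-(M_0(x)-k)\min\big\{1,\ \varepsilon^{-1}(r-b(x))^+\big\}.
\]
We denote the corresponding sets by $K_\varepsilon(w)$, and reserve $K(w)$ for the threshold $M$.

\begin{thm}\label{thm:sand}
Let $b\in\Lip\cap C^1(\Omega)$ and $0\le f\in\M$. For each $\varepsilon>0$, the problem with threshold $G_\varepsilon$, $a=0$ and initial value $b$ has exactly one weak solution $w_\varepsilon$, and it is a strong solution. Every sequence $\varepsilon\downarrow0$ has a subsequence along which $w_\varepsilon$ converges uniformly to a sandpile $w$. This sandpile is nondecreasing in time.
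\end{thm}

Put $\Lambda:=\sup M_0$. The function $G_\varepsilon$ is continuous, takes values in $[k,\Lambda]$, and is Lipschitz in $r$. Moreover $b\in K_\varepsilon(b)$. The first assertion is therefore contained in Theorems \ref{thm:exist} and \ref{thm:unique}, which also show that $w_\varepsilon$ is nondecreasing in time. In particular $w_\varepsilon\ge b$.

The difficulty in the limit is that the deficit
\begin{equation}\label{eq:deficit}
\Delta_\varepsilon:=M_0-G_\varepsilon[w_\varepsilon]=(M_0-k)\min\big\{1,\ \varepsilon^{-1}(w_\varepsilon-b)\big\}
\end{equation}
can be of order one under a layer of sand that vanishes with $\varepsilon$. The next lemma shows that such a layer must have a definite thickness a little further downhill.

\begin{lem}\label{lem:downhill}
Let $\Omega'\Subset\Omega$ be open and $\gamma\in(0,1)$. There are $V\in C_c^\infty(\Omega;\R^d)$ with $|V|\le1$, and $0<\sigma_0<\dist(\Omega',\partial\Omega)$, such that
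\begin{equation}\label{eq:osc}
|\nabla b(y)-\nabla b(x)|\le\gamma\qquad\text{for }x\in\Omega',\ |y-x|\le\sigma_0,
\end{equation}
and such that for all $\varepsilon>0$, $s\in[0,T]$, $x\in\Omega'$ and $\sigma\in(0,\sigma_0]$,
\begin{equation}\label{eq:downhill}
\Delta_\varepsilon(s,x)\ge5\gamma\quad\Longrightarrow\quad(w_\varepsilon(s)-b)\big(x+\sigma V(x)\big)\ge\gamma\sigma .
\end{equation}
\end{lem}

\begin{proof}
Choose $\sigma_0$ by the local uniform continuity of $\nabla b$. The field $-\nabla b/M_0$ is continuous and has length at most one. Cutting it off and mollifying, we find $V$ such that
\[
-\nabla b\cdot V\ge M_0-\gamma\qquad\text{on }\Omega'\cap\{|\nabla b|\ge k\}.
\]

Suppose that $\Delta_\varepsilon(s,x)\ge5\gamma$. Then $|\nabla b(x)|=M_0(x)\ge k+5\gamma$. For $r\in[0,\sigma_0]$ let
\[
y(r):=x+rV(x),\qquad h(r):=(w_\varepsilon(s)-b)(y(r)).
\]
The gradient of $w_\varepsilon(s)$ is bounded almost everywhere by the continuous function $G_\varepsilon[w_\varepsilon](s,\cdot)$. By mollification, the same bound holds for the derivative along every segment. With \eqref{eq:osc}, we obtain for almost every $r$
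\begin{equation}\label{eq:hprime}
\begin{aligned}
h'(r)&\ge-\nabla b(y(r))\cdot V(x)-G_\varepsilon[w_\varepsilon](s,y(r))\\
&\ge M_0(x)-2\gamma-G_\varepsilon[w_\varepsilon](s,y(r))\ \ge\ \Delta_\varepsilon(s,y(r))-3\gamma .
\end{aligned}
\end{equation}
At any $r$ with $h(r)\ge h(0)$, formula \eqref{eq:deficit} gives
\[
\Delta_\varepsilon(s,y(r))\ge(M_0(x)-k-\gamma)\min\{1,h(0)/\varepsilon\}\ge\Delta_\varepsilon(s,x)-\gamma\ge4\gamma .
\]
By continuity and \eqref{eq:hprime}, $h$ is increasing near every such $r$. Hence $h\ge h(0)$ on all of $[0,\sigma_0]$, and so $h'\ge\gamma$ almost everywhere. Since $h(0)\ge0$, \eqref{eq:downhill} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sand}]
It remains to pass to the limit, which we do in three steps.

\textit{Step 1: compactness and admissibility.} The functions $w_\varepsilon$ are $\Lambda$-Lipschitz in $x$ and satisfy \eqref{eq:timeest}. Along a subsequence, fixed from now on, they converge uniformly to a function $w$ with the same properties. Thus $w(0)=b$, $w$ is nondecreasing in time, and $\partial_tw\in\M$.

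On any compact subset of the open set $\{w(t)>b\}$ we have $w_\varepsilon(t)>b+\varepsilon$ for small $\varepsilon$. Hence $|\nabla w(t)|\le k$ almost everywhere in this open set. On $\{w(t)=b\}$ we have $\nabla w(t)=\nabla b$ almost everywhere. So $w(t)\in K(w(t))$ for every $t$.

\textit{Step 2: approximation of test functions.} Fix $t\in(0,T]$ and $\varphi\in K(w(t))$. We claim that there are functions $\psi$, arbitrarily close to $\varphi$ in the uniform norm, such that
\begin{equation}\label{eq:recovery}
\psi\in K_\varepsilon(w_\varepsilon(s))\qquad\text{for all small $\varepsilon$ and all $s$ close to $t$.}
\end{equation}
Replacing $\varphi$ by $\sgn(\varphi)(|\varphi|-\tau)^+$ with $\tau$ small, we may assume that $\supp\varphi\subset\Omega'$ for an open set $\Omega'\Subset\Omega$. Given $\gamma\in(0,1)$, take $V$ and $\sigma_0$ from Lemma~\ref{lem:downhill}. Choose $\sigma\in(0,\sigma_0]$ with
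\[
\sigma\le\gamma,\qquad\sigma\|\nabla V\|_{L_\infty}\le\gamma,\qquad\sigma<\dist(\supp\varphi,\partial\Omega').
\]
Then $\Psi(x):=x+\sigma V(x)$ is a diffeomorphism of $\R^d$, and $\varphi\circ\Psi$ is supported in $\Omega'$. For almost every $x\in\Omega'$,
\begin{equation}\label{eq:comp}
|\nabla(\varphi\circ\Psi)(x)|\le(1+\gamma)\,m(x),\qquad m(x):=M\big(\Psi(x),w(t,\Psi(x))\big).
\end{equation}

Let $\varepsilon$ and $|s-t|$ be so small that $\|w_\varepsilon(s)-w(t)\|_{L_\infty}<\gamma\sigma$, and let $x\in\Omega'$. If $\Delta_\varepsilon(s,x)\ge5\gamma$, then \eqref{eq:downhill} shows that $w(t)>b$ at $\Psi(x)$. In this case
\[
m(x)=k\le G_\varepsilon[w_\varepsilon](s,x).
\]
If instead $\Delta_\varepsilon(s,x)<5\gamma$, then \eqref{eq:osc} gives
\[
m(x)\le M_0(x)+\gamma\le G_\varepsilon[w_\varepsilon](s,x)+6\gamma\le(1+6\gamma/k)\,G_\varepsilon[w_\varepsilon](s,x).
\]
In view of \eqref{eq:comp}, the function
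\[
\psi:=\frac{\varphi\circ\Psi}{(1+\gamma)(1+6\gamma/k)}
\]
satisfies \eqref{eq:recovery}. It tends to $\varphi$ uniformly as $\gamma\downarrow0$, which proves the claim.

\textit{Step 3: the inequality.} Take $\psi$ as in Step 2 and $h>0$ small. We use $\psi$ as a test function for $w_\varepsilon$ and integrate over $(t-h,t)$. By Lemma~\ref{lem:time}(i), $w_\varepsilon$ satisfies \eqref{eq:integral} for all small $\varepsilon$. By uniform convergence, so does $w$. Lemma~\ref{lem:time}(ii) now shows that, for almost every $t$,
\[
\langle\partial_tw(t)-f(t),w(t)-\varphi\rangle\le0\qquad\forall\varphi\in K(w(t)).
\]
Hence $w$ is a sandpile.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:examples}

We first show that the Osgood condition in Theorem~\ref{thm:unique} cannot be weakened.

\begin{prop}\label{prop:osgood}
Let $\omega$ be a concave modulus with $\int_0^1\dd r/\omega(r)<\infty$. Let $\Omega$ be the unit ball of $\R^d$, and let $T=1$, $a=0$, $f=1$ and $u_0(x)=1-|x|$. There is a continuous threshold $G(x,r)\in[1,2]$, with modulus $\omega$ in $r$, for which there is a continuum of strong solutions.
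\end{prop}

\begin{proof}
We may assume that $\omega\le1$. Put
\[
G(x,r):=1+\omega\big((r-u_0(x))^+\big).
\]
A concave modulus is subadditive, so $G$ has modulus $\omega$ in $r$. Define $h$ by $h=0$ on $(-\infty,0]$ and $\int_0^{h(s)}\dd r/\omega(r)=s$ for $s>0$. Then $h\in C^1(\R)$, $h'=\omega(h)\in[0,1]$, and $h$ is strictly increasing on $[0,\infty)$.

For $c\in[0,1]$ and $x\in\Omega$ set
\[
u(t,x):=1-|x|+h(ct-|x|),\qquad
q(t,x):=\frac{x}{|x|^d}\int_0^{|x|}\big(1-c\,h'(ct-s)\big)s^{d-1}\,\dd s .
\]
Then $u(0)=u_0$, $u$ vanishes on $\partial\Omega$, and $\nabla u=-G[u]\,x/|x|$. The field $q$ is bounded, is a nonnegative multiple of $x$, and satisfies $\partial_tu+\Div q=1$. By Lemma~\ref{lem:verify}, $u$ is a strong solution. Different values of $c$ give different solutions.
\end{proof}

Next, the regularity of the support in Theorem~\ref{thm:sand} cannot be lowered to Lipschitz continuity. A steep valley with a sharp bottom is enough to destroy existence.

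\begin{prop}\label{prop:valley}
Let $\Omega\subset\R^2$ contain $[-2,2]^2$, and let $b\in\Lip$ satisfy
\[
b(x)=\beta-3kx_1+4k|x_2|\qquad\text{on }[-2,2]^2
\]
for a constant $\beta$. For $f=1$ there is no sandpile on any time interval.
\end{prop}

\begin{proof}
Let $w$ be a sandpile, and choose $t_0>0$ such that $\|w(t)-b\|_{L_\infty}<2k$ for $t\le t_0$. Suppose that $w(t,x)>b(x)$ for some $t\le t_0$ and $x\in[-1,1]^2$. The function $w(t)$ is locally $k$-Lipschitz on $\{w(t)>b\}$. Along the segment from $x$ to $x+(1,0)$, the difference $w(t)-b$ therefore grows at a rate of at least $2k$ as long as it is positive. So it stays positive and exceeds $2k$ at the endpoint, which is impossible. Thus $w=b$ on $[0,t_0]\times[-1,1]^2$, and $\partial_tw$ vanishes in the interior of this set.

Let $\zeta(x):=k(1-2|x_1|-4|x_2|)^+$, which is supported in $(-1,1)^2$. For $t\le t_0$ and almost every $x\in\{\zeta>0\}$,
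\[
\nabla(w(t)+\zeta)=(-3k-2k\sgn x_1,\ 0),\qquad M(x,w(t,x))=5k .
\]
Hence $v:=w(t)+\zeta$ belongs to $K(w(t))$. For almost every $t\le t_0$, \eqref{eq:QVI} then gives $\int\zeta\,\dd x\le0$, a contradiction.
\end{proof}

Finally, the uniqueness of the regularized sandpiles need not survive the limit. Sand from a point source can leave the top of a hill on either side.

\begin{prop}\label{prop:split}
Let $\Omega=(-3,4)$, $k=1$ and $T=5/12$, and let $f(t)$ be the unit Dirac mass at $x=0$. There is a nonnegative $C^{1,1}$ support which carries two different sandpiles.
\end{prop}

\begin{proof}
Take
\[
b(x):=\begin{cases}\frac12(9-x^2),&-3\le x\le\frac32,\\[2pt]
\frac94+\frac12(x-3)^2,&\frac32\le x\le3,\\[2pt]
\frac94\big(1-(x-3)^2\big),&3\le x\le4 .\end{cases}
\]
For $t\le1/3$, define $r\in[0,1]$ by $r^2-\frac23r^3=t$. Let $w(t,x):=b(r)+r-|x|$ for $|x|<r$, and $w:=b$ elsewhere. Then $w>b$ and $\partial_tw=1/(2r)$ on $(-r,r)$. As flux we take $q:=\frac12\sgn(x)(1-|x|/r)^+$. At time $1/3$ the pile equals $5-|x|$ on $[-1,1]$.

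For $t>1/3$ there are two continuations. The first is $w(t):=w(1/3)$, with $q:=-\mathbf 1_{(-3,0)}$. For the second, define $\ell\in[0,\frac12]$ by $\frac23\ell^3=t-\frac13$, and set
\[
w(t,x):=w(1/3,x)+\tfrac12\big(\ell^2-(x-2)^2\big)^+ .
\]
On $(2-\ell,2+\ell)$ this function has $\partial_xw=-1$ and $\partial_tw=1/(2\ell)$. Let $q$ equal $1$ on $(0,2-\ell)$, decrease linearly to $0$ on $[2-\ell,2+\ell]$, and vanish elsewhere.

Note that $b'\ge1$ on $(-3,-1)$ and $b'\le-1$ on $(1,2)$. In each case, therefore, $w\ge b$ is admissible, $\partial_tw+\partial_xq=f$, and $q\,\partial_xw=-M(x,w)|q|$ almost everywhere. By Lemma~\ref{lem:verify}, both continuations are sandpiles.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lem}\label{lem:time}
Let $u\in C([0,T];C_0(\Omega))$, $\partial_tu\in\M$ and $f\in\M$.
\begin{itemize}
\item[(i)] For $s\le t$ we have $\frac12\|u(t)\|_{L_2}^2-\frac12\|u(s)\|_{L_2}^2=\int_s^t\langle\partial_tu(r),u(r)\rangle\,\dd r$.
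\item[(ii)] There is a set $I\subset(0,T]$ of full measure, depending only on $u$ and $f$, with the following property. Let $t\in I$, and let $\varphi$ be a uniform limit of functions $\psi\in C_0(\Omega)$, each of which satisfies \eqref{eq:integral} for all sufficiently small $h>0$. Then $\langle\partial_tu(t)-f(t),u(t)-\varphi\rangle\le0$.
\end{itemize}
\end{lem}

\begin{proof}
For $s'<t'$ we have
\[
\tfrac12\|u(t')\|_{L_2}^2-\tfrac12\|u(s')\|_{L_2}^2=\int_{s'}^{t'}\big\langle\partial_tu(r),\tfrac12(u(s')+u(t'))\big\rangle\,\dd r .
\]
Summing over a partition of $[s,t]$ and refining it proves (i), because $u$ is uniformly continuous.

For (ii), put $\mu:=\partial_tu-f$. Let $I$ be the set of common Lebesgue points of $\|\mu(\cdot)\|$ and of the functions $\langle\mu(\cdot),g\rangle$, where $g$ ranges over a countable dense subset of $C_0(\Omega)$. For $t\in I$ and every $g\in C([0,T];C_0(\Omega))$,
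\[
\lim_{h\downarrow0}\frac1h\int_{t-h}^t\langle\mu(s),g(s)\rangle\,\dd s=\langle\mu(t),g(t)\rangle .
\]
By (i), inequality \eqref{eq:integral} says that $\int_{t-h}^t\langle\mu(s),u(s)-\psi\rangle\,\dd s\le0$. Hence $\langle\mu(t),u(t)-\psi\rangle\le0$, and we let $\psi\to\varphi$.
\end{proof}

\begin{lem}\label{lem:verify}
Let $a=0$, let $G$ be a bounded measurable threshold, and let $u$ be admissible with $\partial_tu\in\M$. Suppose that for almost every $t$ there is $q\in L_\infty(\Omega;\R^d)$ with $\partial_tu(t)+\Div q=f(t)$ in the sense of distributions in $\Omega$, and $q\cdot\nabla u(t)=-G[u]\,|q|$ almost everywhere. Then $u$ is a strong solution.
\end{lem}

\begin{proof}
By truncation and mollification, each function in $\Lip$ is a uniform limit of functions in $C_c^\infty(\Omega)$ whose gradients converge boundedly and almost everywhere. We may therefore test the equation with $u(t)-v$, for $v\in K(t,u(t))$. This gives
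\[
\langle\partial_tu(t)-f(t),u(t)-v\rangle=\int_\Omega q\cdot\nabla(u(t)-v)\,\dd x\le\int_\Omega|q|\big(|\nabla v|-G[u]\big)\dd x\le0 .\qedhere
\]
\end{proof}

\end{document}
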